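# Quantum corrections to the conductivity of fermion–gauge field models at arbitrary gauge coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the low-temperature Altshuler–Aronov correction for diffusive $2d$ fermions coupled to a transverse gauge field. The result holds to all orders in the bare coupling and to next-to-leading order in a running coupling $u$, which at strong coupling is $1/\ln(T_0/T)$. The known exchange coefficient $2\ln k_Fl$ is replaced by $\ln[k_Fl/\ln(T_0/T)]$. The Hartree correction lowers the conductivity, contrary to earlier results, and tends to a universal value. The slope $d\sigma/d\ln T$ obeys a parameter-free relation to the specific heat. We apply the results to the half-filled Landau level and to spinons.

## I. Introduction

The resistivity of the half-filled Landau level [1], and of cuprates whose superconductivity is suppressed by a field [2], grows logarithmically on cooling. Weak localization cannot survive such fields, so the natural candidate is the interaction correction of Altshuler and Aronov (AA) [3]. We describe it by a coefficient $s$,

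$$\frac{d\sigma}{d\ln T}=\frac{e^2}{\pi h}\,s .\tag{1}$$

For spinless electrons with Coulomb interaction $s=1$. Both systems, however, have been modeled by fermions coupled to a transverse gauge field [4,5].

Khveshchenko [6] and Mirlin and Wölfle [7] computed the gauge-field exchange correction to first order. Below a temperature $T_0\sim1/(k_Fl)^2\tau$, Ref. [7] gives $s=\ln(D\sigma/\chi)=\ln 3(k_Fl)^2$. Here $D$ is the diffusion constant, $\chi$ the diamagnetic susceptibility and $l$ the mean free path. Galitski [8] drew attention to the Hartree diagrams and found a positive, infrared divergent correction.

The most complete treatment is that of Ludwig, Gornyi, Mirlin and Wölfle [9]. They removed the divergence and showed that the parameter of perturbation theory is of order $k_Fl$, so that the diffuson frequency acquires a large $Z$-factor. For $T\ll T_0$ they obtained a positive Hartree term with a coefficient of order unity, added to an exchange term proportional to $-\ln(k_Fl)\ln(1/T)$. Kumar, Nosov and Raghu [10] later recovered the weak corrections for unscreened Coulomb interaction from a gauged $\sigma$-model.

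Here we determine $s$ at $T\ll T_0$ for any strength of the bare coupling. The result, Eq. (24), changes the exchange coefficient at leading order and fixes the magnitude of the Hartree term, whose sign is opposite to that in Refs. [8,9]. It also includes the complete first correction in the running coupling, which contains two-loop diagrams.

We use Finkel'stein's $\sigma$-model [11] in gauged form [10,12]. The $Z$-factor and the interpretation of the Hartree term through mesoscopic currents come from Ref. [9]. Diffusons dressed by other critical bosons were studied in Ref. [13].

## II. Quantum correction to the conductivity at arbitrary coupling

### A. Model

Consider spinless fermions in disorder that breaks time reversal symmetry. We set $\hbar=e=1$ and write $\sigma=N_0D$, $g=2\pi\sigma\gg1$ and $\int_q=\int d^2q/(2\pi)^2$. The action is

$$S=\int d^2r\Big\{\frac{\pi\sigma}{4}{\rm Tr}\big(\nabla Q-i[\mathbf a+\mathbf A,Q]\big)^2-\pi N_0{\rm Tr}\,\epsilon Q\Big\}+\frac{\chi}{2T}\sum_{\rho,\omega}\int_k k^2|a^\rho_\omega|^2+S_s .\tag{2}$$

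The matrix $Q$, with $Q^2=1$, carries Matsubara and replica ($\rho$) indices. A field of frequency $x$ acts as the shift $I_x:\epsilon\to\epsilon+x$ within its replica. The term $S_s$ is the usual density interaction [11]. It turns the pole of the density mode into $Dq^2+z_s\omega$, with $z_s=1$ if there is no such interaction and $z_s=0$ for Coulomb forces.

The probe $\mathbf A(\tau)=2A\hat{\mathbf x}\cos\Omega\tau$ is uniform. The conductivity is defined by the free energy density $\sigma(i\Omega)\Omega A^2$.

At the saddle point $Q=\Lambda={\rm sgn}\,\epsilon$, the transverse field has the propagator $TU$, where

$$U(k,\omega)=\frac1{\sigma|\omega|+\chi k^2}.\tag{3}$$

We cut off its momenta at $k_0\sim1/l$ and define

$$T_0=\frac{\chi k_0^2}{\sigma},\qquad \alpha=\frac{D}{4\pi^2\chi}.\tag{4}$$

For $\omega\ll T_0$, shorter wavelengths give a frequency-independent interaction, which only redefines $T_0$. The free-fermion value $\chi=1/24\pi m$ gives $\alpha=6g/\pi\gg1$.

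The results will be expressed through

$$Z(\omega)=1+\alpha\Big(\ln\frac{T_0}{\omega}+1\Big),\quad u=\frac{\alpha}{Z},\quad \lambda=\frac{D\sigma}{\chi Z}=2\pi gu,\quad r=\frac{z_s}{Z}.\tag{5}$$

The coupling $u$ becomes small at low frequency whatever the value of $\alpha$.

We write $Q=W+\Lambda\sqrt{1-W^2}$ and denote by $w(\epsilon)$, $0<\epsilon<\omega$, the element of $W$ with indices $\epsilon$ and $\epsilon-\omega$. The part of $-(\pi\sigma/4){\rm Tr}[\mathbf a,Q]^2$ linear in $W$ is

$$S_1=-\frac{\pi\sigma}{2}\sum_{x,x'}\mathbf a_x\!\cdot\mathbf a_{x'}\sum_\epsilon v(\epsilon)w^*(\epsilon)+{\rm c.c.},\qquad v(\epsilon)={\rm sgn}(\epsilon-x)+{\rm sgn}(\epsilon-x'),\tag{6}$$

with $\omega=x+x'$. The function $v$ vanishes unless $x,x'>0$. It then equals $-2$ and $+2$ on intervals of length $\min(x,x')$ at the lower and upper ends of $(0,\omega)$, and is zero in between.

### B. Selection of diagrams

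At frequency $\omega$ the typical momentum of a diffuson is $q_D=(Z\omega/D)^{1/2}$, and that of the gauge field is $q_\chi=(\sigma\omega/\chi)^{1/2}$. Thus $q_\chi^2/q_D^2=\lambda$.

If $\lambda\lesssim1$, each loop costs a factor $1/g$ as usual, and only the large logarithm in $Z$ must be kept beyond one loop. If $\lambda\gg1$, a loop can be enhanced by $\lambda$ and then costs $u$. This happens in two ways.

**i) Fast gauge lines, $k\gtrsim q_\chi$.** Here the diffusons reduce to $1/Dk^2$, and the action contains only the prefactor $g$ and the scale $q_\chi$. A subdiagram with $L$ such loops adds $g^{1-L}$ to the coefficient $g$ of the gradient term. It adds $g^{1-L}q_\chi^2$ to the terms without gradients, which are otherwise of order $gq_D^2$. The relative sizes are $g^{-L}$ and $\lambda g^{-L}$, so only the one-loop term without gradients survives at large $g$.

For uniform $Q$ a transverse field does not mix with fast diffusons. This term is therefore the gauge-field determinant

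$$V[Q]=\frac12\int_k{\rm Tr}\ln\big(\chi k^2+\Pi[Q]\big),\qquad \Pi_{xx'}=-\frac{\pi\sigma T}{2}{\rm Tr}\,[I_x^\dagger,Q][I_{x'},Q].\tag{7}$$

**ii) Lines whose frequency is fixed by energy conservation.** These end on closed diffuson loops and describe mesoscopic currents. A static line with $k\sim q_D$ exceeds $1/\sigma\omega$ by the factor $\lambda$. A static field does not couple to $Q=\Lambda$, so each such line adds a loop, and $n$ of them give $u^n$.

A closed loop inserted into a gauge line represents a sample-specific susceptibility $\delta\chi\sim D/Z\sim u\chi$ [14]. Its mean vanishes, because a static field common to all replicas commutes with $Q$ and drops out of Eq. (2). This is the analogue of the tilt symmetry of pinned elastic media [15]. The averaged gauge propagator therefore changes only at order $u^2$.

In these diagrams the cutoff $k_0$ enters only through a gauge line closed on itself, which we sum to all orders. Through order $u$ we thus need the one-loop correction with diffusons dressed by $V[Q]$, and the diagram with one static line. The neglected terms are of order $u^2$, up to powers of $\ln\lambda$, and of order $1/g$, up to powers of $\ln\lambda$ and $\ln(T_0/T)$.

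### C. The dressed diffuson

The quadratic part of $V[Q]$ has two terms. The first comes from $-(\pi\sigma T/2)\sum_x\int_kU(k,x)\,{\rm Tr}\,I_xQI_{-x}Q$. Inserting $Q=\Lambda+W-\Lambda W^2/2$ gives a ladder rung $K$ and a self-energy $\Sigma$:

$$K(x)=\frac D\pi\int_kU(k,x)=\alpha\ln\frac{T_0}{|x|},\qquad \Sigma(\epsilon)=\int_0^\epsilon K(x)\,dx .\tag{8}$$

The second term is of Aslamazov–Larkin type, with two vertices (6) joined by two gauge lines. It adds the rung

$$K_{AL}(\epsilon,\epsilon')=\frac{\sigma D}{4\pi}\int_0^\omega dx\,v(\epsilon)v(\epsilon')\int_kU(k,x)U(k,\omega-x)=\frac\alpha4\int_0^1dt\,\mu(t)\,v(\epsilon)v(\epsilon'),\tag{9}$$

where $t=x/\omega$ and $\mu(t)=\ln[t/(1-t)]/(2t-1)$. In particular,

$$K_{AL}(0,0)=\alpha\int_0^1\mu(t)\,dt=\frac{\pi^2}{4}\alpha .$$

The Gaussian action is $(\pi N_0/2)\,w^\dagger Hw$. Between different replicas $H$ reduces to

$$H_0=Dq^2+\omega+\Sigma(\epsilon)+\Sigma(\omega-\epsilon),\tag{10}$$

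while within one replica

$$(Hw)(\epsilon)=H_0w(\epsilon)-\int_0^\omega d\epsilon'\,\big[K(\epsilon-\epsilon')+K_{AL}(\epsilon,\epsilon')+1-z_s\big]w(\epsilon').\tag{11}$$

At the endpoints $\epsilon=0,\omega$ we have $H_0=Dq^2+Z\omega$, with $Z$ given by Eq. (5).

Two Ward identities check these expressions. First, $w={\rm const}$ has the eigenvalue $Dq^2+z_s\omega$, as particle conservation requires.

Second, a reparametrization of time leaves the gradient term of Eq. (2) invariant and changes the $\chi$ term. Hence the gauge-field part of $H$, applied to $w=\epsilon-\omega/2$, must be proportional to $\int dx\,v(\epsilon)\int_k\chi k^2U(k,x)U(k,\omega-x)$. The derivative of this expression with respect to $\xi=\epsilon/\omega$ is proportional to

$$\ln\frac{T_0}{\omega}-\frac{\xi\ln\xi-(1-\xi)\ln(1-\xi)}{2\xi-1}.$$

In Eq. (11), $\Sigma$ and $K$ contribute $\ln(T_0/\omega)-\xi\ln\xi-(1-\xi)\ln(1-\xi)$, and $K_{AL}$ contributes $-2\xi(1-\xi)\mu(\xi)$, both in units of $\alpha\omega$. Their sum is the required function.

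Below we use the notation

$$\mathcal G=H^{-1},\quad \mathcal G_0=H_0^{-1},\quad R=\mathcal G-\mathcal G_0,\quad y=Dq^2,\quad G=\frac1{y+Z\omega},\quad G_s=\frac1{y+z_s\omega}.$$

The probe couples to the fluctuations through the vertices $Aaw$, $Aw\nabla w$ and $A^2ww$. Since $a$ and $w$ do not mix at $A=0$, the first vertex (exchange) contributes separately from the other two (Hartree, including the scalar interaction).

We first take $T\to0$ and write the contribution of frequencies $\omega\gg\Omega$ as

$$\Delta\sigma=-\frac1{2\pi^2}\int\frac{d\omega}{\omega}\,s(\omega),\qquad s=s_{ex}+s_H .\tag{12}$$

### D. Exchange correction

Replace one of the fields in Eq. (6) by $\mathbf A$ and go to second order. This gives

$$\Delta\sigma_{ex}=-\frac{\pi\sigma DT^2}{\Omega}\sum_{x>0}\int_qU(q,x)\sum_{\epsilon,\epsilon'}v(\epsilon)\,(\mathcal G_{x+\Omega})_{\epsilon\epsilon'}\,v(\epsilon'),\tag{13}$$

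with $x'=\Omega$ in $v$. For bare diffusons the last sum equals $4\min(x,\Omega)/[\pi T(Dq^2+x+\Omega)]$, and Eq. (13) is the Matsubara expression of Ref. [7].

The function $v$ is odd about the midpoint of its interval and thus orthogonal to the density mode. Particle conservation therefore does not protect this diffuson from renormalization.

For $\Omega\ll x$, $v$ is supported on two intervals of length $\Omega$ at the endpoints. The ladder $R$ then contributes only $O(\Omega^2\ln\Omega)$, while $\mathcal G_0$ contributes $4\Omega G/\pi T$. Hence

$$s_{ex}=4\pi\sigma D\,\omega\int_q\frac{1}{(\sigma\omega+\chi q^2)(Dq^2+Z\omega)}=\frac{\lambda\ln\lambda}{\lambda-1}.\tag{14}$$

### E. Hartree correction

Expanding the gradient term of Eq. (2) to order $W^2$ shows that the probe replaces $Dq^2$ in $H$ and $H_0$ by $D(\mathbf q-\hat{\mathbf x}\mathcal A)^2-Db$, where

$$\mathcal A=A(\mathcal A_++\mathcal A_+^\dagger),\quad (\mathcal A_+w)(\epsilon)=w(\epsilon-\Omega)-w(\epsilon),\quad b=A^2\big[\theta(\Omega-\epsilon)+\theta(\Omega-\omega+\epsilon)\big].\tag{15}$$

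The operator $\mathcal A_+$ raises the frequency from $\omega$ to $\omega+\Omega$, and $w$ is extended by zero outside $(0,\omega)$. The remaining terms, $A^2ww$ and $A^2w^\dagger w^\dagger$, average to zero.

For $N_r$ replicas the Gaussian integral gives $N_r{\rm Tr}\ln H+N_r(N_r-1){\rm Tr}\ln H_0$. In the replica limit we thus need ${\rm Tr}\ln H-{\rm Tr}\ln H_0$. The term of order $A^2$ in ${\rm Tr}\ln H$ is

$$\int_q\big\{D\,{\rm Tr}\,\mathcal G(\mathcal A^2-b)-2D^2q_x^2\,{\rm Tr}\,\mathcal{GAGA}\big\}.$$

After subtracting the same expression with $\mathcal G_0$, we may integrate by parts in $q_x$. This turns $D\,{\rm Tr}\,\mathcal{GA}^2$ into $2D^2q_x^2\,{\rm Tr}\,\mathcal G^2\mathcal A^2$, so that

$$\frac{\Omega A^2}{T}\Delta\sigma_H=\int_q\Big\{D^2q_x^2\big(\|[\mathcal G,\mathcal A]\|^2-\|[\mathcal G_0,\mathcal A]\|^2\big)-D\,{\rm Tr}\,Rb\Big\},\tag{16}$$

with $\|X\|^2={\rm Tr}X^\dagger X$.

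We now extract the terms linear in $\Omega$. The commutator $[\mathcal G_0,\mathcal A_+]$ is $O(\Omega)$, and the kernel of $[R,\mathcal A_+]$ is

$$R_{\omega+\Omega}(\epsilon,\epsilon'+\Omega)-R_{\omega+\Omega}(\epsilon,\epsilon')-R_\omega(\epsilon-\Omega,\epsilon')+R_\omega(\epsilon,\epsilon').$$

In the interior these terms cancel to $O(\Omega)$, up to logarithms. The singular part $\ln|\epsilon-\epsilon'|$ does not spoil this, since it depends only on the difference of its arguments. For $0<\epsilon<\Omega$ the third term is absent and the kernel is $R(0,\epsilon')$. The upper end behaves in the same way.

At fixed $\omega$, and with $O(\Omega^2)$ terms dropped, we therefore have

$$\|[\mathcal G,\mathcal A]\|^2-\|[\mathcal G_0,\mathcal A]\|^2=4A^2\Omega\int_0^\omega d\epsilon'\,R(0,\epsilon')^2,\qquad {\rm Tr}\,Rb=2A^2\Omega\,R(0,0).$$

The identity $-\partial_yR=R^2+\mathcal G_0R+R\,\mathcal G_0$ gives $\int d\epsilon'R(0,\epsilon')^2=-(\partial_y+2G)R(0,0)$. One more integration by parts yields

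$$s_H=\frac\omega2\int_0^\infty dy\Big[R(0,0)-y\int_0^\omega d\epsilon'R(0,\epsilon')^2\Big]=\omega\int_0^\infty dy\;y\,G\,R(0,0).\tag{17}$$

This formula contains all orders of the frequency-dependent ladder.

*The static line.* The first rung in $R(0,0)$ contains $G^2K(0)$ and contributes $K(0)/2Z$ to $s_H$. This is the static line of Sec. II B. Its momentum integral must be done without the local approximation (8).

A static field couples the diffuson between replicas $\rho$ and $\rho'$ to $\mathbf a^\rho-\mathbf a^{\rho'}$. For a mode with $H_0=D(q^2+M^2)$, the second-order term in ${\rm Tr}\ln H_0$ is $\frac12\int_kP\,|a^\rho-a^{\rho'}|^2$, where

$$P=\int_q\Big[\frac{2}{q^2+M^2}-\frac{4q_\perp^2}{(q^2+M^2)((\mathbf q+\mathbf k)^2+M^2)}\Big]=\frac1{2\pi}\int_0^1dt\,\ln\Big[1+t(1-t)\frac{k^2}{M^2}\Big]\tag{18}$$

in a gauge-invariant regularization. Averaging over $a$ and summing over the $N_r(N_r-1)$ pairs adds $-T\sum_{\omega,\epsilon}\int_kP/\chi k^2$ to the action per replica.

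The uniform operator $\mathcal A$ can be rotated away at the cost of terms quadratic in $[\mathcal A,H_0]=O(\Omega)$. To first order in $\Omega$, the probe therefore only shifts $M^2\to M^2-b$, at the endpoints where $M=q_D$. Since $P$ depends on $k^2/M^2$ alone, the $k$ integral is that of a total derivative:

$$\Delta\sigma_{st}=\frac1{2\pi^2}\int d\omega\int_k\frac{\partial P/\partial M^2}{\chi k^2}=-\frac1{2\pi^2}\int d\omega\,\frac{P(k_0)}{4\pi\chi q_D^2}.\tag{19}$$

With $2\pi P(k_0)=\ln(k_0^2/q_D^2)-2$, this equals the contribution $K(0)/2Z$ if we set

$$K(0)=\alpha\Big(\ln\frac{T_0}{\omega}+\ln\lambda-2\Big).\tag{20}$$

*Expansion in $u$.* Let $\mathcal P$ project on constants. Let $Y$ be the operator on $0<\xi<1$ with kernel $-\ln|\xi-\xi'|+K_{AL}/\alpha-1$, and put $c(\xi)=-\xi\ln\xi-(1-\xi)\ln(1-\xi)$. Then Eqs. (10) and (11) read

$$H_0=y+Z\omega+\alpha\omega c,\qquad H=y+Z\omega(1-\mathcal P)+z_s\omega\mathcal P+\alpha\omega(c-Y).$$

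The operator $c-Y$ is bounded and annihilates constants. The expansion in it is thus an expansion in $u$, uniformly in $r$, and gives

$$R=(G_s-G)\mathcal P+\alpha\omega G^2\,Y+O(u^2).$$

Equations (9) and (20) give $Y(0,0)=\ln\lambda+\pi^2/4-3$. Substituting in Eq. (17) and using $\int_0^\infty yG^3dy=1/2Z\omega$, we find

$$s_H=\varphi(r)+\frac u2\Big(\ln\lambda+\frac{\pi^2}{4}-3\Big)+O(u^2),\qquad \varphi(r)=1+\frac{r\ln r}{1-r}.\tag{21}$$

The function $\varphi$ is Finkel'stein's [11], with $\varphi(1)=0$ and $\varphi(0)=1$.

*Comparison with Ref. [9].* To first order in $\alpha$, the static line gives $s_H\simeq(\alpha/2)\ln(1/\omega\tau)$. With the value $\chi=1/12\pi m$ used in Ref. [9], we get

$$\Delta\sigma_H=-\frac{3\sigma}{4\pi^2}\ln^2(T\tau).$$

This has exactly the magnitude of their Eq. (2.8), but the opposite sign.

The difference can be traced to their Eq. (2.10), where the current–current energy is taken to be repulsive, as it is in Ref. [8]. Minimizing $\chi k^2|a|^2/2-\mathbf j\cdot\mathbf a$ gives instead $-|j|^2/2\chi k^2$: parallel currents attract. The sign is also fixed by particle conservation, which forces the rung to be the same function $K$ that builds the self-energy. The enhancement $Z>1$ then implies $r<1$ and $\varphi>0$.

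### F. Temperature dependence

Frequencies $\omega\sim T$ are needed only to zeroth order in $u$. The error is then an $O(u)$ function of $u$, $\lambda$ and $r$. The logarithms of these quantities vary with $\ln T$ at the rate $u$, so the error in the slope is $O(u^2)$.

At zeroth order $Z$ is constant and $R=(G_s-G)\mathcal P$. Put $\omega=2\pi Tj$ and $\Omega=2\pi Tn$, and let $\mathbf 1$ be the vector with all entries equal to one. Using $\mathcal{PA}_+=0$ and $\|\mathcal A_+\mathbf 1\|^2=2\min(j,n)$, Eq. (16) can be evaluated for any $j$ and $n$. Together with Eq. (13) it gives

$$\Delta\sigma=-\frac1{2\pi^2}\sum_{j\ge1}\frac{\min(j,n)}{n}F(j,n),\tag{22}$$

$$F(j,n)=\int_0^\infty dy\;G_{j+n}\Big[2\pi\sigma T\,U(q,2\pi Tj)+\frac yj\,(G_s-G)_j\Big].$$

Here $F(j,0)=s/j$. For a large cutoff $J$, the sum in Eq. (22) equals

$$\frac1n\sum_{j=1}^Jj\,[F(j,n)-F(j+n,n)]+s .$$

This form can be continued to $n\to0$, where it becomes $s(\ln J+\gamma+1)$, with $\gamma$ Euler's constant. The dc conductivity is therefore given by Eq. (12) with the lower limit

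$$\omega_T=2\pi e^{-1-\gamma}\,T\approx1.30\,T .\tag{23}$$

Combining Eqs. (14), (21) and (23), we arrive at our main result. For $T\ll T_0$, $u\ll1$ and $|\Delta\sigma|\ll\sigma$,

$$\boxed{\;\frac{d\sigma}{d\ln T}=\frac{e^2}{\pi h}\Big[\frac{\lambda\ln\lambda}{\lambda-1}+\varphi(r)+\frac u2\Big(\ln\lambda+\frac{\pi^2}{4}-3\Big)+O(u^2,1/g)\Big]\;}\tag{24}$$

with $u$, $\lambda$ and $r$ from Eq. (5) taken at $\omega=\omega_T$. For $\alpha\ln(T_0/T)\ll1$ and $\lambda\gg1$, this reduces to the sum of the AA term and the coefficient $\ln(D\sigma/\chi)$ of Ref. [7].

The model of Ref. [7] has $\alpha\sim g$, however, and is never in that regime. For it $r$ is negligible. With $\mathcal L=1/u\simeq\ln(T_0/\omega_T)+1$ and $2\pi g=\pi k_Fl$, integration of Eq. (24) gives

$$\Delta\sigma(T)=-\frac{e^2}{\pi h}\Big\{\mathcal L\Big[\ln\frac{\pi k_Fl}{\mathcal L}+2\Big]-\frac14\ln^2\frac{\pi k_Fl}{\mathcal L}+\Big(\frac{\pi^2}8-\frac32\Big)\ln\mathcal L\Big\}+{\rm const}.\tag{25}$$

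The leading coefficient is $1+\ln(\pi k_Fl/\mathcal L)$, in place of $2\ln(\sqrt3k_Fl)$. The large logarithm is halved, and the slope decreases on cooling as $-\ln\ln(T_0/T)$. The additive $1$ is the Hartree term: the transverse field by itself produces the full Coulomb value of AA.

The microscopic parameters can be eliminated in favor of the specific heat $C$, which is known to measure the frequency renormalization [16]. Adding $V[\Lambda]$ to the free-fermion term gives the free energy density $\pi N_0T\sum_{\omega>0}\omega Z(\omega)$. Its thermal part follows from $\sum j\to-1/12$ and $\sum j\ln j\to-\zeta'(-1)$, and yields

$$C=\frac{\pi^2}{3}N_0T\,Z(\omega_C),\qquad \omega_C=2\pi T\,e^{3/2+12\zeta'(-1)}.\tag{26}$$

Thus $u_C\equiv-d\ln(C/T)/d\ln T$ equals $u(\omega_C)$, and $1/u(\omega_T)=1/u_C+\ln(\omega_C/\omega_T)$. For $r\to0$ and $\lambda\gg1$, Eq. (24) becomes

$$\frac{\pi h}{e^2}\frac{d\sigma}{d\ln T}=1+\Big(1+\frac{u_C}2\Big)\ln(2\pi g\,u_C)-c_0u_C,\tag{27}$$

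$$c_0=4+\gamma+12\zeta'(-1)-\frac{\pi^2}8\approx1.358 .$$

None of $\chi$, $N_0$ or $T_0$ appears in this relation.

## III. Composite fermions at half filling of the Landau level

We adopt the model of Ref. [7]. The composite fermions have no Hall conductivity, and the transverse propagator has the form (3) with $\chi\simeq v_C(k)/(4\pi)^2$, where $v_C$ is the Coulomb potential. As there, $C_*=e^2m^*/\varepsilon k_F\sim10$, with $\varepsilon$ the dielectric constant.

The Chern–Simons constraint ties the density to the flux. This gives a density interaction of at least $(4\pi)^2\sigma\omega/q^2$, which at $q=q_D$ equals $4g^2/ZN_0$. Hence $r\lesssim1/g^2$ and $\varphi=1$, whether or not a gate is present.

### A. Unscreened Coulomb interaction

Here $\chi k^2$ is replaced by $\eta k$, with $\eta=e^2/8\pi\varepsilon$. The rung becomes

$$K(\omega)=K(0)-\frac{D\sigma\omega}{2\pi^2\eta^2}\ln\Big(1+\frac{T_2}{\omega}\Big),\qquad T_2=\frac{\eta k_0}{\sigma}.\tag{28}$$

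For $\omega\ll T_2$ it is constant up to power corrections, and so is $Z$. Equation (17) then gives $s_H=\varphi(0)=1$, whatever the size of $K(0)$.

The first-order Hartree term proportional to $\ln g\,\ln T$ found in Ref. [9] therefore cannot be added to the AA term. It is cancelled by the ladder diagrams that contain both interactions.

Evaluating the integral (14) with the new propagator, we get

$$s(\omega)=1+\frac{p^2\ln p^2+\pi p}{1+p^2},\qquad p^2=\frac{\omega}{ZT_1},\qquad T_1=\frac{\eta^2}{\sigma^2D}.\tag{29}$$

The $\sqrt T$ and $\ln^2T$ laws of Ref. [7], which correspond to $p\ll1$ and $p\gg1$, thus survive the resummation. Only their crossover scale changes.

### B. Screened Coulomb interaction

For a screening length $\kappa^{-1}\lesssim l$ one has $\chi=C_*k_F/8\pi m^*\kappa$, so that

$$\alpha=\frac{\kappa l}{\pi C_*},\qquad \lambda=\frac{\kappa}{C_*k_F}\,\frac{(k_Fl)^2}{Z}.\tag{30}$$

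Equation (24) applies with $\varphi=1$, and so does Eq. (27). The first-order exchange coefficient holds while $\ln(T_0/T)\ll\pi C_*/\kappa l$. At lower temperatures $\lambda\to\pi k_Fl/\ln(T_0/T)$, and the slope depends on the gate distance only through $T_0$.

The parameters chosen in Ref. [7] are $k_Fl=50$, $C_*=10$ and $k_F/\kappa=10$, which give $\alpha\approx0.16$. As $Z$ grows from $1.2$ to $2$, the coefficient $s/\pi$ of $(e^2/h)\ln T$ falls from about $1.4$ to $1.2$. The measured values lie between $0.4$ and $1.6$ [1]. Those data were taken mostly above $T_0$ [7], so they do not test the predicted drift.

## IV. Spinons in the gauge theory of high-$T_c$ materials

Now let the fermions carry spin $1/2$, with time reversal broken and Zeeman splitting neglected. The quantities $\sigma$, $g$ and $\chi$ denote totals over spin.

The gauge field does not act on spin, so $\Sigma$, $K$ and the static line are the same in all four particle–hole channels. The vertex (6) involves only the spin trace of $w$. The exchange term and $K_{AL}$ therefore occur only in the singlet channel, where Eqs. (9) and (14) hold unchanged. In the triplet channel $z_s$ is replaced by the enhancement factor $z_t$ of the spin susceptibility.

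Summing Eq. (17) over the channels gives

$$s=\frac{\lambda\ln\lambda}{\lambda-1}+\varphi\Big(\frac{z_s}{Z}\Big)+3\varphi\Big(\frac{z_t}{Z}\Big)+\frac u2\Big(4\ln\lambda+\frac{\pi^2}4-12\Big).\tag{31}$$

In an ordinary metal with $z_t>1$ the triplet channel raises the conductivity. Here it changes sign once $Z$ exceeds $z_t$, and at strong coupling $s\simeq4+\ln\lambda$.

Equation (31) describes the spinon conductivity when the spinons dominate the gauge propagator. By the Ioffe–Larkin rule [5] the measured resistivity is then controlled by the holons, which we have not treated. The difficulty found in Ref. [7] in explaining the cuprate data therefore remains.

## V. Conclusion

We have obtained the logarithmic correction to the conductivity of the fermion–gauge field model at $T\ll T_0$ for arbitrary bare coupling, through first order in the running coupling. The exchange and Hartree terms both lower the conductivity. At strong coupling the exchange coefficient is asymptotically half of its first-order value and drifts with temperature, while the Hartree coefficient tends to that of Coulomb-interacting electrons. Their sum is tied to the specific heat by Eq. (27).

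The calculation is a diagrammatic expansion in $u$ and $1/g$, with the remainders estimated by power counting. For $\alpha\gg1$ it does not cover $T\gtrsim T_0$, where $u$ is not small. Like the earlier work, we have assumed that the diffusive state persists through that range, which then only sets the parameters of Eq. (2).
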